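\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\piloc}{\pi_1^{loc}}

\begin{document}

\title{Growth and finiteness of \'etale fundamental groups under reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

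\begin{abstract}
We prove that the local \'etale fundamental group of a complex singularity is finite if the prime-to-$p$ local fundamental groups of its reductions have order $p^{o(p/\log\log p)}$. The bound $p^{(1+\epsilon)p}$ does not suffice. We also construct a singularity whose full local fundamental group is finite modulo every prime $p\geq5$, but infinite in characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much one must know about the reductions modulo $p$ of a complex singularity to conclude that its local \'etale fundamental group is finite. Let $(X,x)$ be a pointed $\C$-scheme of finite type whose punctured henselization is connected, and let $\piloc(X,x)$ be the fundamental group of this punctured scheme. Choose a model $(X_A,x_A)$ over a finitely generated ring $A\subset\C$. Given a function $\beta$ on the primes, we say that the reductions of $(X,x)$ are \emph{bounded by $\beta$} if there is a dense open $U\subset\Spec(A)$ such that
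\[
\#\piloc(X_{\bar y},x_{\bar y})^{(p)}\leq\beta(p)
\]
for each geometric point $\bar y$ over a closed point of $U$. Here $p$ is the characteristic of $\bar y$, and $(-)^{(p)}$ is the maximal prime-to-$p$ quotient. Bhatt, Gabber and Olsson proved:

\begin{theorem}[{\cite[Theorem 1.2]{BGO}}]\label{thm:BGO}
If the reductions of $(X,x)$ are bounded by a polynomial, then $\piloc(X,x)$ is finite.
\end{theorem}

They used this to derive Xu's finiteness theorem for klt singularities \cite{Xu} from its characteristic $p$ analog \cite{CST}. Much more is now known in the klt case: the topological local fundamental group is finite \cite{Br}, and the $F$-signatures of the reductions are bounded away from zero \cite{AA,LP}. Our concern is the criterion itself, for arbitrary singularities.

It is noted in \cite{BGO} that weaker bounds suffice. The argument there applies to every profinite group, and when combined with the prime number theorem it allows $\beta(p)=e^{cp}$ for $c<1$. No argument valid for every profinite group can allow all exponential bounds (Remark~\ref{rmk:profinite}). Our main result goes past this barrier.

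\begin{theorem}\label{thm:main}
Suppose that the reductions of $(X,x)$ are bounded by a function $\beta$ with
\[
\log\beta(p)=o\Big(\frac{p\log p}{\log\log p}\Big).
\]
Then $\piloc(X,x)$ is finite.
\end{theorem}

This is optimal up to the factor $\log\log p$:

\begin{theorem}\label{thm:sharp}
For each $\epsilon>0$, there is an isolated normal threefold singularity $(X,x)$ whose reductions are bounded by $p^{(1+\epsilon)p}$, and for which $\piloc(X,x)$ is infinite.
\end{theorem}

Thus a bound of the form $\exp(O(p(\log p)^\alpha))$ forces finiteness if and only if $\alpha<1$. We do not know whether the factor $\log\log p$ can be removed; Remark~\ref{rmk:gap} locates the one place where it is lost.

One would most like to have no bound at all. Theorem~\ref{thm:sharp} still leaves room for such a statement if one assumes that the \emph{full} local fundamental groups of the reductions are finite, which is what \cite{CST} provides. We show that this statement is false as well.

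\begin{theorem}\label{thm:full}
Let $A=\Z[1/6,e^{2\pi i/24}]$.
\begin{enumerate}
\item There is a projective $A$-scheme $Y$ with geometrically connected fibres such that $\pi_1(Y_\C)$ is infinite, while $\pi_1(Y_{\bar y})$ is finite for every geometric point $\bar y\to\Spec(A)$ of positive characteristic.
\item There is an isolated normal singularity $(X,x)$, with a model over $A$, such that $\piloc(X,x)$ is infinite, while $\piloc(X_{\bar y},x_{\bar y})$ is finite for every such $\bar y$.
\end{enumerate}
\end{theorem}

The scheme in (1) is reducible, and the singularity in (2) has large dimension.

\subsection*{Strategy of the proofs and an outline of the article}
After collecting some known results in \S\ref{sec:tools}, we prove Theorem~\ref{thm:main} in \S\ref{sec:criterion}. As in \cite{BGO}, we compare the order of a finite quotient with the least prime that does not divide it. The extra input is that $\piloc(X,x)$ is the completion of a finitely presented group. The classification of finite simple groups reduces the problem to groups of Lie type in some characteristic $\ell$. A sieve bounds $\ell$ from below, and the arithmetic Nullstellensatz bounds it from above. The upper bound makes quantitative the known principle that infinitely many simple quotients of bounded rank give an infinite linear quotient; see \cite{KN,BELS}.

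Theorem~\ref{thm:sharp} is proved in \S\ref{sec:sharp}. Products of alternating groups are the natural candidates \cite[Remark 5.2]{BGO}, and Kassabov and Nikolov \cite{KN} realized them as completions of finitely generated groups. We need a finitely presented group, so as to apply a theorem of Kapovich and Koll\'ar \cite{KK}. Its relations enforce a hierarchical pattern, in the spirit of Robinson's tilings \cite{Ro}, and its generators resemble those of the alternating full groups of \cite{Ne}.

Theorem~\ref{thm:full} occupies \S\ref{sec:gluing} and \S\ref{sec:full}. From a rigid local system on an orbifold curve we produce a loop, made of rational curves, whose $p$-part dies modulo $p$. We then use the pattern of \S\ref{sec:sharp} to build a group in which the loss of this $p$-part destroys all but finitely many finite quotients.

\subsection*{Notation}
\subsubsection*{Groups} We write $\widehat\Gamma$ for the profinite completion of $\Gamma$, and $[a,b]=aba^{-1}b^{-1}$. Maps, quotients and presentations of profinite groups are understood topologically. For $g$ in a group $H$, we write $g_i$ for its image in the $i$-th factor of a power of $H$.

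\subsubsection*{Estimates} We use $f\ll g$ and $f=O(g)$ interchangeably. In \S\ref{sec:criterion}, implied constants may depend on the group $\Gamma$.

\section{Some known results}\label{sec:tools}

\subsection{Specialization}
By the comparison between \'etale and topological covers, $\piloc(X,x)$ is the profinite completion of the fundamental group $\Gamma$ of the link of $x$. The link is a compact polyhedron, so $\Gamma$ is finitely presented.

\begin{theorem}[{\cite[Theorem 4.1]{BGO}}]\label{thm:constr}
There is a dense open $U\subset\Spec(A)$ such that $\piloc(X_{\bar y},x_{\bar y})^{(p)}\simeq\widehat\Gamma^{(p)}$ for each geometric point $\bar y\to U$ of characteristic $p$.
\end{theorem}

\subsection{Arithmetic estimates}
The height of an integer polynomial is the logarithm of the largest absolute value of a coefficient. We need the following case of \cite[Theorem 0.2]{DKS}.

\begin{lemma}\label{lem:DKS}
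Let $f_1,\dots,f_s\in\Z[t_1,\dots,t_m]$ be nonconstant, of degree $\leq3$ and height $\leq h$. Let $g$ be an integer polynomial of degree $\leq d_0$ and height $\leq h_0$, where $d_0\ge1$, that vanishes on their common complex zeros. Then $\alpha g^\mu\in(f_1,\dots,f_s)$ for some $\mu$ and some integer $\alpha\neq0$ with
\[
\log|\alpha|\ll 3^m\big(h_0+d_0m(h+\log(m+s))\big).
\]
\end{lemma}

\begin{lemma}\label{lem:sieve}
There are $\delta,\eta\in(0,1)$ such that the following hold for all large $P$.
\begin{enumerate}
\item If $3\leq z\leq P^\delta$, there are $\gg P/(\log P\log z)$ primes $p\in(P/2,P)$ for which $(p-1)/2$ has no prime factor $\leq z$.
\item If $P^{\delta/2}\leq y\leq\sqrt P$, there are at most $P/(10\log P)$ primes $p\leq P$ for which $p-1$ has a divisor in $(y,y^{1+\eta}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the lower bound of the linear sieve \cite[Chapter 8]{HR}, with the Bombieri--Vinogradov theorem controlling the remainders. By \cite[Theorems 1(v) and 6]{Fo}, the number of primes in (2) is $\ll\eta^{0.08}P/\log P$ with an absolute constant, so any small $\eta$ works.
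\end{proof}

\subsection{Finite groups}\label{ss:finite}
A finite subgroup of $\GL_n(\C)$ has a normal Sylow $\ell$-subgroup for each prime $\ell>2n+1$, by Feit and Thompson \cite{FT}.

Let $S$ be a large simple group of Lie type, with field parameter $q=\ell^f$, whose ambient algebraic group has rank $\rho$. Let $S^*\subset\Aut(S)$ be the group of inner-diagonal automorphisms. The following can be read from \cite[\S\S2.2, 2.5]{GLS}.
\begin{enumerate}
\item[(L1)] We have $\log\#S\gg\rho^2\log q$ and $[\Aut(S):S^*]\leq6f$.
\item[(L2)] Each prime $p\neq\ell$ dividing $\#S^*$ divides $q^e-1$ for some $1\le e\leq12\rho$.
\item[(L3)] The group $S^*$ embeds in $\PGL_n(\overline\F_\ell)$ for some $n\leq31\rho$.
\end{enumerate}
For (L3), use the natural module in the classical types and the adjoint module in the others.

\section{A criterion for finiteness of a profinite completion}\label{sec:criterion}

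The goal of this section is the following group-theoretic form of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be finitely presented and put $G=\widehat\Gamma$. If $G^{(p)}$ is finite for all large $p$, and $\log\#G^{(p)}=o(p\log p/\log\log p)$, then $G$ is finite.
\end{proposition}

We begin with the upper bound on the characteristic.

\begin{lemma}\label{lem:char}
Let $\Gamma$ be a finitely presented group whose finite-dimensional complex representations all have finite image. Let $\Gamma'\subset\Gamma$ have finite index $j$, and let $\phi:\Gamma'\to\PGL_n(\overline\F_\ell)$ be a homomorphism whose image has a nonabelian composition factor of order divisible by $\ell$. Then $\log\ell\leq\exp(O(jn^2))$.
\end{lemma}
\begin{proof}
Put $m=jn^2$. Fix a presentation of $\Gamma$ with relators of length $\leq3$. Covering the presentation complex gives a presentation of $\Gamma'$ with $O(j)$ generators and $O(j)$ relators of length $\leq3$. Let $V$ be the affine $\Z$-scheme that assigns mutually inverse $n\times n$ matrices to each generator and its inverse, in such a way that all relators become scalar. It is defined by $O(m)$ equations in $O(m)$ variables, of degree $\leq3$ and bounded height. The map $\phi$ lifts to a point of $V(\overline\F_\ell)$. For a word $w$, the polynomial $t_w=\mathrm{tr}(w)\,\mathrm{tr}(w^{-1})$ is the trace of $w$ acting by conjugation on $n\times n$ matrices.

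A point of $V(\C)$ thus gives an $n^2$-dimensional representation of $\Gamma'$. Its image is finite, as one sees by inducing to $\Gamma$. Let $\mathcal X$ be the set of characters so obtained. Their values are algebraic integers, so each $t_w$ is constant on every irreducible component of $V(\C)$. By B\'ezout's inequality, $\#\mathcal X\leq e^{O(m)}$. We may therefore assume that $\ell>\max(2n^2+1,\#\mathcal X)$.

Fix a map $\overline\Z\to\overline\F_\ell$. We claim that no $\chi\in\mathcal X$ reduces to $w\mapsto t_w(\phi)$. Otherwise, since $\ell>n^2$, the Brauer--Nesbitt theorem identifies the semisimplifications of the two representations in characteristic $\ell$. Semisimplification changes an image only by a normal $\ell$-subgroup. So the given composition factor would occur in a finite subgroup of $\GL_{n^2}(\C)$, contrary to the theorem of Feit and Thompson.

The direct sum of two $n^2$-dimensional representations generates an algebra spanned by words of length $\leq2n^4$. Hence a word $w_\chi$ of at most this length distinguishes the reduction of $\chi$ from $w\mapsto t_w(\phi)$. A product of $\#\mathcal X$ nonzero linear forms cannot vanish on a grid with $\#\mathcal X+1$ values in each coordinate. So there are integers $0\leq c_\chi\leq\#\mathcal X$ such that $t=\sum c_\chi t_{w_\chi}$ satisfies $t(\phi)\neq t(\chi)$ in $\overline\F_\ell$ for all $\chi$. Put
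\[
g=\prod_{\chi\in\mathcal X}\big(t-t(\chi)\big).
\]
This polynomial has integer coefficients because $\mathcal X$ is stable under $\Aut(\C)$. Its degree and height are at most $e^{O(m)}$. It vanishes on $V(\C)$ but not at $\phi$. Thus $\ell$ divides the integer $\alpha$ of Lemma~\ref{lem:DKS}, and $\log|\alpha|\leq e^{O(m)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
A finitely generated linear group is virtually residually an $\ell$-group for some prime $\ell$ \cite[Theorem 4.7]{We}. If $\Gamma$ had an infinite linear quotient, it would have arbitrarily large finite quotients involving only a fixed finite set of primes, and $G^{(p)}$ would be infinite for large $p$. So Lemma~\ref{lem:char} applies to $\Gamma$.

Suppose that $G$ is infinite. Fix $p_0$ such that $\log\#G^{(p)}\leq p\log p$ for $p\geq p_0$. For a finite quotient $Q$ of $G$, let $P=P(Q)$ be the least prime $\geq p_0$ not dividing $\#Q$. Then $Q$ is a quotient of $G^{(P)}$. Hence, as $\#Q\to\infty$, we have $P\to\infty$ and
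\begin{equation}\label{eq:small}
\log\#Q=o(P\log P/\log\log P).
\end{equation}
For a prime $r$, call a finite quotient $L$ of $G$ \emph{$r$-minimal} if $r$ divides its order, but not that of any proper quotient. Such an $L$ has a unique minimal normal subgroup $N$, since otherwise it would embed in a product of two proper quotients.

\emph{Step 1: there are $r$-minimal quotients with $N$ nonabelian and $r$ arbitrarily large.}
Suppose that $L$ is $r$-minimal and $N\simeq\F_r^n$. By Schur--Zassenhaus, $L=N\rtimes H$. The group $H$ acts faithfully on $N$, by the uniqueness of $N$. As its order is prime to $r$, it embeds in $\GL_n(\C)$. Choose distinct primes $s,s'>\max(2n+1,p_0)$ of size $O(n)$. The corresponding Sylow subgroups of $H$ are normal, so $H$ embeds in $H^{(s)}\times H^{(s')}$. This gives $\log\#H\ll n\log2n$. All primes in $[p_0,P(L))$ other than $r$ divide $\#H$, so Chebyshev's estimate gives $P(L)\ll n\log2n$. Therefore
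\[
n\log r\leq\log\#L\leq P(L)\log P(L)\ll n(\log2n)^2.
\]
In particular, $n\geq\log r$ when $r$ is large.

If Step 1 failed, a large finite quotient $Q$ would thus have order divisible by $r^{\lceil\log r\rceil}$ for each prime $r\in(P/2,P)$. Then $\log\#Q\gg P\log P$, contrary to \eqref{eq:small}.

\emph{Step 2: reduction to Lie type.}
Let $L$ be $r$-minimal with $r$ large and $N=S^k$, where $S$ is nonabelian simple. Put $P=P(L)$. We have $r\mid\#S$ and $\log\#(L/N)\leq r\log r$. Hence $P\ll\log\#S+r\log r$, and so $P\leq(\#S)^2$. Since $k\log\#S\leq\log\#L$, the bound \eqref{eq:small} gives $k=o(P)$. Now $L$ embeds in $\Aut(S)\wr\mathrm{Sym}(k)$, so
\begin{equation}\label{eq:allprimes}
\text{every prime in $(P/2,P)$ divides $\#\Aut(S)$.}
\end{equation}
If $S$ is alternating, this gives $\log\#S\gg P\log P$, contrary to \eqref{eq:small}. By the classification, $S$ is of Lie type, and we use the notation of \S\ref{ss:finite}. By (L1), $f\rho^2\ll P\log P$. By \eqref{eq:allprimes}, (L1) and (L2), the order of $q$ modulo $p$ is at most $12\rho$ for all but $O(1)$ primes $p\in(P/2,P)$.

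\emph{Step 3: large rank.}
Suppose that $12\rho>P^\delta$, and put $y=(12\rho)^{1/(1+\eta)}$. Then $P^{\delta/2}\leq y\leq\sqrt P$. By Lemma~\ref{lem:sieve}(2), the order of $q$ is at most $y$ modulo $\gg P/\log P$ primes in $(P/2,P)$. These primes divide $\prod_{e\leq y}(q^e-1)$, so $y^2\log q\gg P$. Then $\log\#S\gg Py^{2\eta}\geq P^{1+\delta\eta}$, contrary to \eqref{eq:small}.

\emph{Step 4: small rank.}
Suppose that $12\rho\leq P^\delta$. Put $z=\min(12\rho f,P^\delta)$ and $D=kf\rho^2$. Consider the primes $p$ given by Lemma~\ref{lem:sieve}(1). For all but $O(1)$ of them, the order of $\ell$ modulo $p$ divides $\gcd(fe,p-1)$ for some $e\leq z$. This gcd divides $2$ unless $p-1$ and $f$ share a prime factor $>P^\delta$. There are $O(1)$ such factors of $f$, so this exception affects $O(P^{1-\delta})$ primes. The remaining primes divide $\ell^2-1$, whence
\begin{equation}\label{eq:ell}
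\log\ell\gg P/\log z.
\end{equation}
By (L1) and (L3), a subgroup of $\Gamma$ of index $\leq6kf$ normalizes one factor of $S^k$ and maps to $\PGL_n(\overline\F_\ell)$, with $n\leq31\rho$ and with $S$ as a composition factor of the image. Lemma~\ref{lem:char} gives $\log\ell\leq e^{O(D)}$. Together with \eqref{eq:ell}, this yields $D\gg\log P$. Since $z\leq12D$, we obtain
\[
\log\#L\geq k\log\#S\gg D\log\ell\gg\frac{PD}{\log12D}\gg\frac{P\log P}{\log\log P}.
\]
This contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A dense open subset of $\Spec(A)$ has closed points of every large characteristic. Now apply Theorem~\ref{thm:constr} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}\label{rmk:profinite}
Proposition~\ref{prop:criterion} fails for general profinite groups. For $i\geq2$, let $\ell_i$ be the least prime congruent to $1$ modulo every prime $\leq2^i$. Linnik's theorem gives $\log\ell_i\ll2^i$. If $G=\prod_i\mathrm{PSL}_2(\F_{\ell_i})$, only the factors with $2^i<p$ can survive in $G^{(p)}$. So $G$ is infinite and $\#G^{(p)}\leq e^{O(p)}$.
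\end{remark}

\begin{remark}\label{rmk:gap}
Steps 1--3 use only the bound $\log\#G^{(p)}=o(p\log p)$. The factor $\log\log p$ comes entirely from the density $1/\log z$ in \eqref{eq:ell}, which we have not been able to improve.
\end{remark}

\section{A finitely presented group with small prime-to-$p$ quotients}\label{sec:sharp}

In this section we prove the following, and deduce Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:group}
For each integer $b\geq5$, there is a finitely presented group $\Gamma$ such that $\widehat\Gamma$ is infinite and $\#\widehat\Gamma^{(p)}\leq8p^{pb/(b-1)}$ for all $p$.
\end{proposition}

\subsection{The presentation}

\begin{notation}\label{not:pattern}
Let $w_0$ be the one-letter word $0$. Obtain $w_{k+1}$ from $w_k$ by replacing each letter $a$ by the block $110a0\cdots0$ of length $b$. Read $w_k$ cyclically, as a function on $\Z/b^k$. Put
\[
T=\{(n,k,y):0\leq k\leq n,\ y\in\Z/b^k\},
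\]
and define the subsets
\[
O=\{k=0\},\quad F=\{k=n\},\quad B=\{k\geq1,\ b\mid y\},\quad\Theta=\{w_k(y)=1\}.
\]
Let $u:T\to T$ add $1$ to $y$, and let $d:T-F\to B$ be the bijection $(n,k,y)\mapsto(n,k+1,by)$. Then $u=1$ on $O$, and $du=u^bd$ on $T-F$. Moreover,
\[
B=\Theta\cap u^{-1}\Theta=u^bB,\qquad T=O\sqcup\bigsqcup_{0\leq i<b}u^iB,\qquad d(\Theta-F)=B\cap u^{-3}\Theta.
\]

Let $\Omega=T\sqcup sT$ be two copies of $T$, exchanged by an involution $s$. Extend $u$ by the rule $sus=u^{-1}$. Let $v$ exchange $\omega$ and $sd\omega$ for $\omega\in T-F$, and fix all other points. This defines an action of
\[
M=\langle u,s,v\mid s^2=v^2=(su)^2=1\rangle
\]
on $\Omega$. Its orbits are the finite sets $\Omega_n$ on which $n$ is constant. The element $sv\in M$ extends $d$, and we denote it by $d$ too. Let $\mathcal B$ be the finite Boolean algebra of subsets of $\Omega$ generated by $T$, $F$, $sB$, and the $u^j\Theta$ with $|j|\leq b$.
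\end{notation}

Let $L$ be the double cover of $\Alt(10)$, which is its universal central extension. For a five-element set $J\subset\{1,\dots,10\}$, the preimage $L_J$ of $\Alt(J)$ is perfect. A \emph{$3$-cycle} in $L$ is the lift of order $3$ of a $3$-cycle. We embed $M$ diagonally in $M^{10}$.

\begin{construction}\label{con:group}
Let $\Gamma$ be generated by $M^{10}\rtimes L$ and by the images of homomorphisms $[E]:L\to\Gamma$, for $E\in\mathcal B$, subject to the following finitely many relations.
\begin{enumerate}
\item[(R1)] The map $[\Omega]$ is the canonical map $\lambda:L\to\Gamma$. If $E\cap E'=\emptyset$, then $[E]$ and $[E']$ have commuting images, and their pointwise product is $[E\cup E']$.
\item[(R2)] For $\#J=5$, let $\Gamma_J$ be generated by the factors $M_i$ with $i\in J$ and by all the $[E](L_J)$. Then $\Gamma_J$ commutes with $\Gamma_{J'}$, where $J'$ is the complement of $J$.
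\item[(R3)] We have $m[E]m^{-1}=[mE]$ whenever $E,mE\in\mathcal B$ and $m$ is $s$, $d$, or $u^j$ with $|j|\leq b$.
\item[(R4)] All the $m_i$ commute with $[E](L)$ when $(m,E)$ is one of
\[
(u,O),\quad(d^{-1}u^{-b}du,\,T-F),\quad(v,F),\quad(v,\,s(T-B)).
\]
\end{enumerate}
\end{construction}

The group $\Gamma$ acts on $\Omega\times\{1,\dots,10\}$: the factor $M_i$ acts on the \emph{row} $\Omega\times\{i\}$, and $[E](a)$ permutes the second coordinate by $a$ over the points of $E$. The orbits $Z_n=\Omega_n\times\{1,\dots,10\}$ have $20(1+b+\dots+b^n)$ elements, so $\widehat\Gamma$ is infinite. We will show that they account for almost all of every finite quotient.

\subsection{Recovering the pattern in a finite quotient}
Fix a finite quotient $G$ of $\Gamma$, and let $G_J$ be the image of $\Gamma_J$. We introduce a substitute for the idempotents of a ring.

A \emph{part} is a homomorphism $e:L\to G$ such that $e(L_J)\subset G_J$ for all $J$, and $\lambda(a)e(a')\lambda(a)^{-1}=e(aa'a^{-1})$ for all $a,a'$. Each $[E]$ is a part. We write $0$ for the trivial map and $1$ for $\lambda$. Two parts are \emph{orthogonal}, written $e\perp e'$, if their images commute. Their pointwise product $e+e'$ is then a part. Also, $a\mapsto\lambda(a)e(a)^{-1}$ is a part $1-e$ orthogonal to $e$. Write $e\leq e'$ if $e\perp1-e'$. In that case $e'$ is the orthogonal sum of $e$ and $e'-e:=1-(e+(1-e'))$.

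We call $e$ and $e'$ \emph{compatible} if $e=c+c'$ and $e'=c+c''$ with $c,c',c''$ pairwise orthogonal. Then $c([a,a'])=[e(a),e'(a')]$, so $c$ is unique, and we denote it by $e\wedge e'$. The group $M$ acts on parts by diagonal conjugation, written $m\cdot e$. We say that $m$ is \emph{trivial on $e$} if all the $m_i$ commute with $e(L)$. Such elements form a subgroup of the stabilizer of $e$.

\begin{lemma}\label{lem:parts}\
\begin{enumerate}
\item Let $e\leq e'$. A part orthogonal to $e'$ is orthogonal to $e$, and an element trivial on $e'$ is trivial on $e$.
\item If $e_0,e_1,e_2$ are pairwise compatible, then $e_0\wedge e_1$ is compatible with $e_0\wedge e_2$, and $e_0$ is compatible with $e_1\wedge e_2$.
\item Families of pairwise orthogonal nonzero parts have bounded size.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e''\perp e'$, and let $c,c''$ be $3$-cycles. Choose $a\in L$ such that $aca^{-1}$ is disjoint from $c''$. By (R2), $e(aca^{-1})$ commutes with $e''(c'')$. Conjugation by $e'(a)^{-1}$ takes the first element to $e(c)$ and fixes the second. Hence $e\perp e''$. The second assertion is proved in the same way, with $aca^{-1}$ fixing $i$. It follows that $e$ is compatible with $e'$ if and only if it is the sum of a part $\leq e'$ and a part $\perp e'$.

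(2) Define $\phi,\psi:L*L\to G$ on the $i$-th free factor by $e_0\wedge e_i$ and $e_i-e_0\wedge e_i$, respectively. Their images commute by (1). Let $\pi:L*L\to L^3$ be given on the two factors by $a\mapsto(a,a,1)$ and $a\mapsto(1,a,a)$. It is surjective, and $\phi\psi$ factors through it because $e_1$ and $e_2$ are compatible. So $\phi(\ker\pi)$ is central in the image of $\phi$. As $L*L$ is perfect and $L^3$ has no nontrivial perfect central extension, $\phi$ factors through $L^3$. The same holds for $\psi$.

Let $\phi_j$ and $\psi_j$ be the restrictions to the three factors. We have $\phi_2([a,a'])=[(e_0\wedge e_1)(a),(e_0\wedge e_2)(a')]$, and each $L_J$ is perfect, so $\phi_2$ is a part. Hence so are $\phi_1$ and $\phi_3$, and likewise the $\psi_j$. Now
\[
e_0\wedge e_1=\phi_1+\phi_2,\qquad e_0\wedge e_2=\phi_2+\phi_3,\qquad e_1\wedge e_2=\phi_2+\psi_2,
\]
with $\phi_2\leq e_0$ and $\psi_2\perp e_0$. This proves both claims.

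(3) There are finitely many parts, and a part orthogonal to itself is zero since $L$ is perfect.
\end{proof}

\begin{lemma}\label{lem:atoms}
There are pairwise orthogonal parts $e_\omega$, for $\omega\in\Omega$, almost all zero, such that $[E]=\sum_{\omega\in E}e_\omega$ for $E\in\mathcal B$ and $m\cdot e_\omega=e_{m\omega}$ for $m\in M$. If $m$ fixes $\omega$, then $m$ is trivial on $e_\omega$.
\end{lemma}
\begin{proof}
Call $e\leq[T]$ \emph{horizontal} if it is fixed by $u$ and compatible with $[\Theta]$. It is then compatible with $[u^j\Theta]$ for $|j|\le b$, and so with $[B]$ by Lemma~\ref{lem:parts}(2). Put
\[
\partial e=d^{-1}\cdot(e\wedge[B])\leq[T-F].
\]
We claim that $\partial e$ is horizontal. Since $u^b$ fixes $e\wedge[B]$, relation (R4) shows that $u$ fixes $\partial e$. By Lemma~\ref{lem:parts}(2), $e\wedge[B]$ is compatible with $[B\cap u^{-3}\Theta]$. So $\partial e$ is compatible with $[\Theta-F]$. Being orthogonal to $[F]$, it is compatible with $[\Theta]$, as claimed.

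The operation $\partial$ preserves orthogonal sums. Removing the parts $e\wedge[u^iB]$ from $e$ gives an orthogonal decomposition
\begin{equation}\label{eq:recursion}
e=o(e)+\sum_{0\leq i<b}u^id\cdot\partial e,\qquad o(e)\leq[O].
\end{equation}
By iteration, $[T]$ contains $b^h$ orthogonal translates of $\partial^h[T]$. Hence $\partial^h[T]=0$ for large $h$, by Lemma~\ref{lem:parts}(3). As $[T]=[F]+\partial[T]$, we obtain $[T]=\sum_h\partial^h[F]$.

Define $m_\omega\in M$ recursively. Put $m_\omega=1$ for $\omega\in O$. Put $m_{u^id\omega}=u^id\,m_\omega$ for $\omega\in T-F$ and $0\leq i<b$. Put $m_{s\omega}=sm_\omega$ for $\omega\in T$. Set
\[
r_n=o(\partial^n[F]),\qquad e_\omega=m_\omega\cdot r_n\quad(\omega\in\Omega_n).
\]
By \eqref{eq:recursion} and descending induction on $h$, the part $\partial^h[F]$ is the orthogonal sum of the $e_{(n,k,y)}$ with $n-k=h$. So the $e_\omega$ are orthogonal and have sum $1$.

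By construction, $e_\omega\leq[E]$ if $\omega\in E$ and $E$ is one of $F$, $T-F$, $O$, $u^iB$. The same holds for $E=\Theta$ and $E=T-\Theta$. Indeed, each of $O$ and the $u^iB$ with $i\neq3$ lies in one of these two sets, and on $u^3B$ we use $d(\Theta-F)=B\cap u^{-3}\Theta$ and induction on $k$.

Next we show that $m_{g\omega}^{-1}gm_\omega$ is trivial on $r_n$ for $g\in\{s,v,u\}$ and $\omega\in\Omega_n$. This element equals $1$ if $g=s$, or if $g=v$ and $v$ moves $\omega$. If $v$ fixes $\omega$, use (R4). For $g=u$, the relation $sus=u^{-1}$ reduces us to $\omega\in T$, and we use induction on $k$. The case $\omega\in O$ is (R4). If $\omega=u^id\omega'$, the element equals $1$ unless $i=b-1$. In that case it equals
\[
(m_{u\omega'}^{-1}um_{\omega'})\cdot m_{\omega'}^{-1}(u^{-1}d^{-1}u^bd)m_{\omega'},
\]
and both factors are trivial on $r_n$, by induction and (R4).

The assertion then holds for all $g\in M$. This gives $m\cdot e_\omega=e_{m\omega}$ and the statement about stabilizers. By (R3), the formula for $[E]$ now holds for the generators of $\mathcal B$, and hence for all $E\in\mathcal B$.
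\end{proof}

\begin{remark}\label{rmk:ring}
Let $\mathcal A$ be the finitely presented $\F_2$-algebra generated by the group $M$ and idempotents $[E]$, subject to (R1), (R3) and (R4) read as follows: disjoint sets give orthogonal idempotents which add, $[\Omega]=1$, and ``$m$ is trivial on $e$'' means $me=em=e$. Lemma~\ref{lem:parts} is clear for the idempotents of a finite ring, where compatible means commuting. So the proof of Lemma~\ref{lem:atoms} applies to every finite quotient of $\mathcal A$. The elements $m_\omega r_nm_{\omega'}^{-1}$, for $\omega,\omega'\in\Omega_n$, are then matrix units, and as $n$ varies they span the quotient.
\end{remark}

\subsection{Counting}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Keep the finite quotient $G$. A \emph{section} of $Z_n$ is a subset with one point $(\omega_i,i)$ in each row. Conjugating $r_n$ by $(m_{\omega_1},\dots,m_{\omega_{10}})$ attaches a homomorphism $L\to G$ to each section. By (R2), its value on a $3$-cycle depends only on the three relevant points. So each \emph{transversal} $3$-cycle $\gamma$ of $Z_n$, meaning one that meets three rows, defines an element $[\gamma]\in G$. By Lemma~\ref{lem:atoms}, $M^{10}$ permutes these elements as it permutes the cycles. Let $H_n$ be the perfect subgroup that they generate.

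We claim that $[\gamma]$ and $[\gamma']$ commute if $\gamma$ and $\gamma'$ are disjoint, whether or not they lie in the same $Z_n$. If they share no row, this follows from (R2). If they share one row, conjugation by $M^{10}$ moves them into $e_\omega(L)$ and $e_{\omega'}(L)$ with $\omega\neq\omega'$, and these commute. In general, let $(\omega,i)$ be a point of $\gamma$ in a shared row, and choose rows $j,k$ that meet neither cycle. Conjugation by $e_\omega((i\,j\,k))$ fixes $[\gamma']$, by the previous case. A computation in one section shows that it moves the point $(\omega,i)$ of $\gamma$ to an unused row. The claim follows by induction on the number of shared rows.

The centre of $L$ lies in the subgroup generated by the $3$-cycles on any four letters. Its image is thus unchanged when one point of a section changes, so it is a central subgroup $K_n\subset H_n$ independent of the section. We claim that $\gamma\mapsto[\gamma]$ extends to a homomorphism $\Alt(Z_n)\to H_n/K_n$.

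Such a homomorphism exists on $\Alt(Z^0)$ for a section $Z^0$. Suppose it exists on $\Alt(Z')$, where $Z^0\subset Z'\subset Z_n$, and let $\xi\in Z_n-Z'$. Choose distinct $\alpha,\beta,\zeta_0\in Z^0$ outside the row of $\xi$. By Carmichael's presentation \cite{Ca}, $\Alt(Z'\cup\{\xi\})$ has generators $y_\zeta=(\alpha\,\beta\,\zeta)$ and relations $y_\zeta^3=(y_\zeta y_{\zeta'})^2=1$ for $\zeta\neq\zeta'$. Send $y_\xi$ to $[y_\xi]$. The relation for $\xi$ and $\zeta_0$ holds inside one section. The group $\Alt(Z'-\{\alpha,\beta\})$ is generated by transversal $3$-cycles, so its image commutes with $[y_\xi]$. Conjugating by it gives the remaining relations. Finally, any transversal $3$-cycle of $Z'\cup\{\xi\}$ through $\xi$ is reached from $y_\xi$ by moving its other two points, one at a time, through unused rows. Each move is conjugation by a $3$-cycle of $Z'$ inside one section. So the extended homomorphism has the required values, and the claim follows by induction.

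Thus $H_n$ is either trivial, or has order at most $(\#Z_n)!$ and surjects onto $\Alt(Z_n)$. By Lemma~\ref{lem:atoms}, $G$ is generated by $M^{10}$ and the $H_n$, so the product of the $H_n$ is normal. Modulo this product $\lambda$ is trivial, so the ten commuting copies of $M$ coincide. The quotient therefore has order at most $\#M^{ab}=8$.

If $p\nmid\#G$, then $H_n$ is trivial unless $\#Z_n<p$. Since $\#Z_{n+1}\geq b\,\#Z_n$, the sum of those $\#Z_n$ that are less than $p$ is at most $pb/(b-1)$. Hence $\#G\leq8p^{pb/(b-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \cite[Theorem 1]{KK}, every finitely presented group is the fundamental group of the link of an isolated threefold singularity. Isolated singularities are algebraic, and normalization does not change the link. Apply this to Proposition~\ref{prop:group} with $b$ large, and use Theorem~\ref{thm:constr}.
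\end{proof}

\section{Fundamental groups of glued projective schemes}\label{sec:gluing}

Here we explain how to impose relations on fundamental groups in all characteristics at once. Singular projective varieties were used to realize presentations in \cite{Si,KK}.

\begin{notation}
Let $S=\Spec(\Z[1/6,e^{2\pi i/24}])$. A \emph{space} is a pointed projective $S$-scheme $Y$ with geometrically connected fibres. Its \emph{group} is the fundamental group of a geometric fibre. This depends on the fibre, and statements about it refer to every fibre unless we say otherwise. A \emph{path} is a finite chain of morphisms $\PP^1_S\to Y$, each taking at $0$ the value that the previous one takes at $\infty$. It defines an \'etale path in each geometric fibre. An element of the group given by a closed path is called \emph{combinatorial}.
\end{notation}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
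Let $\phi,\psi:Z\to Y$ be morphisms of spaces, not necessarily pointed. There are pointed morphisms of spaces $Y\to Y'$ and $Y\to Y''$ with the following properties on each geometric fibre.
\begin{enumerate}
\item A finite \'etale cover of $Y'$ amounts to a cover $E$ of $Y$ with an isomorphism $\phi^*E\simeq\psi^*E$. At any $z\in Z(S)$, this isomorphism is transport along a path in $Y'$ from $\phi(z)$ to $\psi(z)$.
\item A finite \'etale cover of $Y''$ amounts to a cover $E$ of $Y$ for which $\phi^*E$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $Z$ and $Y$ in coordinate hyperplanes of $\PP^a$ and $\PP^c$. Let $G_\phi,G_\psi\subset\PP^a\times\PP^c$ be the graphs. Let $v_0,v_1,v_2$ be the coordinate points of $\PP^2$, and $l_{ij}$ the lines joining them. In $\PP^a\times\PP^c\times\PP^2$, put
\begin{align*}
Y'&=(\PP^a\times Y\times v_0)\cup(G_\phi\times l_{01})\cup(G_\psi\times l_{02})\cup(Z\times\PP^c\times l_{12}),\\
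Y''&=(\PP^a\times Y\times v_0)\cup(G_\phi\times l_{01})\cup(\PP^a\times\PP^c\times v_1).
\end{align*}
Finite \'etale covers glue along closed subschemes, and are unaffected by products with projective spaces \cite[Expos\'es IX--XI]{SGA1}. This gives both descriptions. The path in (1) runs around the triangle, and crosses $\PP^a$ and $\PP^c$ along lines through the coordinate points off the two hyperplanes.
\end{proof}

We can therefore modify the group of a space in three ways. Taking $Z=S$ in (1) adjoins a combinatorial generator. Taking $Z$ to be a polygon of lines in (2) kills a closed path. Combining the two parts imposes the relations $w\phi_*(g)w^{-1}=\psi_*(g)$ for all $g$, where $\phi,\psi$ are pointed and $w$ is combinatorial. We can also take products, by the K\"unneth formula. In particular, the completion of any finitely presented group is the group of a space, with combinatorial generators.

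\subsection{From rings to groups}
Let $Y$ be a space with group $\Delta$. A \emph{linear relation} is a formal $\Z$-linear combination of closed paths based at a common point of $Y(S)$. It defines an element of $\Z[\Delta]$ up to conjugation. Given finitely many linear relations, an \emph{admissible ring} is a finite quotient $R$ of $\Z[\Delta]$ in which they vanish, and for which $\Delta\to R^\times$ is continuous.

We turn linear relations into group relations by means of Steinberg groups; compare \cite{KM}. Recall that $\St_5(R)$ is generated by additive symbols $x_{ij}(r)$, for $i\ne j$, subject to $[x_{ij}(r),x_{jk}(r')]=x_{ik}(rr')$ for $i\neq k$, and $[x_{ij}(r),x_{kl}(r')]=1$ for $j\neq k$, $i\neq l$. If $R$ is finite, the kernel of $\St_5(R)\to\GL_5(R)$ injects into $K_2(R)$ by \cite{vdK}, and so is central. Since $\St_5(R)$ is perfect, it is then finite by Schur's theorem.

\begin{proposition}\label{prop:steinberg}
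Fix finitely many linear relations, and assume that $\Delta^{ab}$ is finite. There is a space, receiving a map from $Y^5$, whose group $\Delta^\sharp$ is generated by the images of $\Delta^5$ and of a combinatorial copy of $\GL_5(\Z)$, with the following properties.
\begin{enumerate}
\item For each admissible ring $R$, the evident maps from $\Delta^5$ and $\GL_5(\Z)$ define a homomorphism $\Delta^\sharp\to\GL_5(R)$.
\item Each finite quotient $G$ of $\Delta^\sharp$ determines an admissible ring $R_G$, and $\#G$ is bounded in terms of $\#R_G$ and $\#\Delta^{ab}$. The characteristic of $R_G$ is the order in $G$ of the elementary matrix $x=e_{12}(1)$. If $\delta\in\Delta$ maps to $1$ in $R_G$, then each $\delta_i$ is central in $G$.
\item The group $\Delta^\sharp$ has finite abelianization. It is finite if and only if the admissible rings have bounded order. A central element of $\Delta$, embedded diagonally, is central in $\Delta^\sharp$.
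\end{enumerate}
\end{proposition}
\begin{proof}
Start with $Y^5$ and adjoin a finite presentation of $\GL_5(\Z)$, a group generated by $x$ and the permutation matrices. Impose that the permutation matrices permute the factors of $\Delta^5$, and that $x$ commutes with the group of the partial diagonal $\{y_1=y_2\}\simeq Y^4$. By Lemma~\ref{lem:glue}(1), at each point $(y,\dots,y)$ with $y\in Y(S)$ there is a closed path that corresponds to $x$ under transport along the diagonal. So for each given linear relation $\sum c_\delta\delta$, we may impose $\prod\delta_1x^{c_\delta}\delta_1^{-1}=1$, in some order. This defines $\Delta^\sharp$. All these relations hold in $\GL_5(R)$, which proves (1).

In a finite quotient $G$, put $x_{ij}(\delta)=\delta_ie_{ij}(1)\delta_i^{-1}$. An element $(g^{(1)},\dots,g^{(5)})$ of $\Delta^5$ conjugates this to $x_{ij}(g^{(i)}\delta(g^{(j)})^{-1})$. If $\{i,j\}\neq\{k,l\}$, we can thus conjugate $x_{ij}(\delta)$ and $x_{kl}(\delta')$ simultaneously to $e_{ij}(1)$ and $e_{kl}(1)$. So they satisfy the Steinberg relation. It follows that $x_{ij}(\delta)$ also commutes with $x_{ij}(\delta')=[x_{ik}(\delta'),x_{kj}(1)]$. Hence the $x_{ij}$ extend additively to $\Z[\Delta]$ and satisfy all the Steinberg relations. They have a common kernel, which is a two-sided ideal, and the quotient $R_G$ is admissible.

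The image $E$ of $\St_5(R_G)$ is a perfect normal subgroup of $G$, and it contains the even permutation matrices. So the five commuting copies of $\Delta$ coincide in $G/E$, which is therefore a quotient of $\Delta^{ab}\times\Z/2$. If $\delta$ maps to $1$ in $R_G$, then $\delta_1$ commutes with $E$. Hence $\delta_1=\dots=\delta_5$, and this element is central. This proves (2). Part (3) follows from the construction, from (2), and from the fact that the image in (1) contains $e_{12}(R)$.
\end{proof}

\subsection{From projective schemes to singularities}

\begin{lemma}\label{lem:cone}
For each space $Y$, there is a pointed $S$-scheme $(X_S,x_S)$ of finite type whose complex fibre is normal and is smooth away from $x$, such that $\piloc(X_{\bar y},x_{\bar y})\simeq\pi_1(Y_{\bar y})$ for every geometric point $\bar y\to S$.
\end{lemma}
\begin{proof}
Let $Y\subset\PP^n_S$ be cut out by forms $f_1,\dots,f_r$ of degree $e$, where $n,r,e\geq1$. The monomials of degree $e+1$ give a surjection $\mathcal O(-1)^{t}\to\mathcal O(e)$ with $t\geq3$. In the total space of $\mathcal O(-1)^{rt}$, let $W$ be the preimage of the section $(f_1,\dots,f_r)$ of $\mathcal O(e)^r$. It is an affine bundle over $\PP^n_S$ of relative dimension $\geq2$, and it meets the zero section in $Y$.

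The natural map $W\to\mathbf A_S^{(n+1)rt}$ is proper, and is a closed immersion away from the origin, whose preimage is $Y$. Let $W\to X_S$ be its Stein factorization. On a geometric fibre, this contracts $Y_{\bar y}$ to one point $x_{\bar y}$ and is an isomorphism elsewhere. Let $W^h$ be the base change of $W_{\bar y}$ to the henselization at $x_{\bar y}$. It is regular, and $Y_{\bar y}$ has codimension $\geq2$ in it. Purity and proper base change give
\[
\piloc(X_{\bar y},x_{\bar y})=\pi_1(W^h-Y_{\bar y})\simeq\pi_1(W^h)\simeq\pi_1(Y_{\bar y}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:full}}\label{sec:full}

We apply Proposition~\ref{prop:steinberg} twice.

\subsection{A loop whose $p$-part dies modulo $p$}
Put $\zeta=e^{2\pi i/12}$. Let $C$ be the Fermat curve of degree $12$ over $S$, with its action of $\Sigma=\mu_{12}^3/\mu_{12}$. The stack $[C/\Sigma]$ is a projective line with three points of order $12$. Apply Lemma~\ref{lem:glue}(1) to the maps $\mathrm{id},g:C\to C$ for each $g\in\Sigma$. Then impose the cocycle conditions; as $C$ is connected, these can be checked at one point, where they say that certain closed paths are trivial. We obtain a space whose group $\Delta_0$ is the fundamental group of $[C/\Sigma]$.

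Multiplication of the $i$-th coordinate by $\zeta$ fixes an $S$-point of $C$ at which that coordinate vanishes. It gives a closed path $\gamma_i$ there, which generates the inertia group.

Let $\Lambda\subset\SL_4(\Z)$ be the group of block upper triangular matrices with diagonal blocks $1$, $\SL_2(\Z)$, $1$. It is finitely presented and has finite abelianization. Write $\varepsilon_{ij}(a)$ for its elementary matrices. The element $z=\varepsilon_{14}(1)$ is central, and
\begin{equation}\label{eq:heis}
[\varepsilon_{12}(a),\varepsilon_{24}(a')]=z^{aa'}.
\end{equation}
Take a space with group $\Delta=\Delta_0\times\langle\tau\rangle\times\widehat\Lambda$, where $\tau$ has order $12$, and where $\tau$ and the elements of $\Lambda$ are combinatorial. Choose the linear relations
\[
\tau^4-\tau^2+1=0,\qquad\gamma_i+\gamma_i^{-1}=\tau+\tau^{-1}\quad(i=1,2),\qquad\gamma_3+\gamma_3^{-1}=0,
\]
together with generators of the kernel of $\Z[\Lambda]\to M_4(\Z)$. This ideal is finitely generated, since the quotient ring is a finitely generated $\Z$-module.

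\begin{lemma}\label{lem:rigid}
An admissible ring $R$ is additively generated by at most $256$ elements. On a fibre of characteristic $p>0$, its order is prime to $p$.
\end{lemma}
\begin{proof}
By \cite[XIII, 2.12]{SGA1}, $\Delta_0$ is generated by elements $a_1,a_2,a_3$ with product $1$, where $a_i$ generates a conjugate of $\langle\gamma_i\rangle$. In $R$, each $a_i+a_i^{-1}$ lies in the central subring $\Z[\tau]$. Hence the subring $R_0$ generated by $\Delta_0$ and $\tau$ is spanned over $\Z[\tau]$ by $1,a_1,a_2,a_1a_2$. This gives the bound $4\cdot4\cdot16$.

The second assertion is a version of the interlacing criterion for finite hypergeometric monodromy \cite{BH}. Work over an algebraically closed field $\kappa$ of characteristic $p\geq5$, and suppose that $p\mid\#R$. Then $R_0\otimes\kappa$ has a simple module $V$, of dimension at most $2$. On it, $\tau$ acts as $\zeta^{\pm j}$ with $j\in\{1,5\}$. The action of $\Delta_0$ has finite image, so it defines a vector bundle $\mathcal V$ on $[C/\Sigma]$ that is trivial on a finite \'etale cover. In particular $\deg\mathcal V=0$. The weights of $\mathcal V$ at the $i$-th stacky point lie among $\pm\alpha_i\bmod\Z$, where
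\[
(\alpha_1,\alpha_2,\alpha_3)=(j/12,\ j/12,\ 1/4).
\]
The weights of a line bundle of degree $0$ have integral sum, whereas $\pm j\pm j\pm3$ is odd. So $V$ has dimension $2$. No $\gamma_i$ is scalar, since $V$ is simple, and thus both weights occur at each point.

Let $\mathcal L$ be the line bundle on the stack given by the $\mathbf Q$-divisor on $\PP^1$ whose coefficients at the three points are
\[
(c_1,c_2,c_3)=\begin{cases}(1/12,\ 1/12,\ -1/4)&\text{if }j=1,\\(7/12,\ -5/12,\ -1/4)&\text{if }j=5.\end{cases}
\]
The pushforward of $\mathcal V\otimes\mathcal L$ to $\PP^1$ has rank $2$ and degree $\sum_i(\lfloor c_i+\alpha_i\rfloor+\lfloor c_i-\alpha_i\rfloor)=-1$. So it has a nonzero section. But $\deg\mathcal L=-1/12$, so on a finite \'etale cover $\mathcal V\otimes\mathcal L$ is a sum of line bundles of negative degree. This is a contradiction.
\end{proof}

Put $\Pi=\Delta^\sharp$, and map $\Lambda$ to $\Pi$ diagonally. Then $x$ and $z$ are combinatorial elements of $\Pi$, and $z$ is central. For $m\geq1$, let $\Pi_m$ be the quotient of $\Pi$ by the relation $x^m=1$.

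\begin{lemma}\label{lem:loop}
The group $\Pi_m$ is finite. On the complex fibre, $z$ has order $m$ in $\Pi_m$. On a fibre of characteristic $p$, its order divides $m$ and is prime to $p$.
\end{lemma}
\begin{proof}
Let $G$ be a finite quotient of $\Pi_m$. The characteristic $m'$ of $R_G$ divides $m$. So $\#R_G\leq m^{256}$, and $\#G$ is bounded. The element $\varepsilon_{12}(m')$ maps to $1$ in $R_G$, so it is central in $G$, and \eqref{eq:heis} gives $z^{m'}=1$. In characteristic $p$, Lemma~\ref{lem:rigid} shows that $p\nmid m'$.

Over $\C$, the group $\Delta_0$ is the completion of the $(12,12,12)$ triangle group, and the $\gamma_i$ are conjugate to its standard generators or their inverses. Send the first two standard generators to
\[
\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\zeta&0\\-1&\zeta^{-1}\end{pmatrix},
\]
whose product has trace $0$, and send $\tau$ to $\zeta$. Tensoring with the standard representation of $\Lambda$ gives an admissible ring $R\subset M_8(\Z[\zeta]/m)$. In $\GL_5(R)$, both $x$ and $z$ have order $m$.
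\end{proof}

\subsection{A ring that needs every prime}
Put $q_k=6k+7$ and $N_n=q_0q_1\cdots q_n$. Let $C_n$ be obtained from $\F_2[\Pi_{N_n}]$ by inverting the central elements
\[
z^{N_n/q_k}-1,\qquad0\leq k\leq n.
\]
It is a finite ring.

\begin{lemma}\label{lem:Cn}
On the complex fibre, $C_n\neq0$ for all $n$. On a fibre of characteristic $p$, we have $C_n=0$ once $q_n\geq p^2$.
\end{lemma}
\begin{proof}
Over $\C$, the central element $z$ has odd order $N_n$. Inducing a faithful $\overline\F_2$-character of $\langle z\rangle$ gives a nonzero $C_n$-module. In characteristic $p\geq5$, we have $p^2=q_k$ for some $k\leq n$, and then $z^{N_n/q_k}=1$ by Lemma~\ref{lem:loop}.
\end{proof}

We now assemble all the $C_n$ using finitely many relations. Let $\mathcal A$ be as in Remark~\ref{rmk:ring}, with $b=5$. In finite quotients of rings containing $\Pi$, the map from $\Pi$ is assumed to be continuous.

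\begin{lemma}\label{lem:machine}
One can adjoin to $\F_2[\Pi]\otimes\mathcal A$ finitely many generators and relations, the same on all fibres and involving only combinatorial elements of $\Pi$, so that the resulting ring $\mathcal R$ has the following property. Its finite quotients have bounded order on each fibre of positive characteristic, and unbounded order on the complex fibre.
\end{lemma}
\begin{proof}
We first compute the relevant elements of $\Pi$ by recurrences. Consider the three pairs
\[
(g,g')=(e_{12}(1),e_{23}(1)),\quad(\varepsilon_{12}(1),\varepsilon_{23}(1)),\quad(\varepsilon_{24}(1),\varepsilon_{32}(1)).
\]
For each, there is a combinatorial $w$, in $\GL_5(\Z)$ or in $\SL_2(\Z)\subset\Lambda$, such that $w[g^i,g'^j]w^{-1}=g^{ij}$ for all $i,j$. Put $P_k=q_0\cdots q_{k-1}$ and $Q_{n,k}=q_{k+1}\cdots q_n$. Let $a_k$ be the tuple consisting of $x^{\pm P_k}$, of $\varepsilon_{12}(\pm P_k)$, and of $g'^{\pm q_k}$ for the three elements $g'$. Let $c_{n,k}$ be the pair $\varepsilon_{24}(\pm Q_{n,k})$; the pair $c_*=c_{n,n}$ does not depend on $n$. Then
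\[
a_{k+1}=\Phi(a_k),\qquad c_{n,k-1}=\Psi(a_k,c_{n,k}),\qquad x^{N_n}=\Phi_1(a_n),\qquad z^{N_n/q_k}=\Xi(a_k,c_{n,k}).
\]
Here $\Phi$ and $\Psi$ are fixed tuples of words in the entries of their arguments and in combinatorial elements, $\Phi_1$ is the first entry of $\Phi$, and $\Xi$ is the commutator in \eqref{eq:heis}.

Adjoin tuples $a,c$ and an element $h=[T]h[T]$, subject to
\begin{gather*}
a=a_0[O]+\sum_{0\leq i<b}u^id\,[T-F]\,\Phi(a)\,[T-F]\,d^{-1}u^{-i},\\
c=c_*[F]+d^{-1}[B]\,\Psi(a,c)\,[B]\,d,\\
(\Phi_1(a)-1)[F]=0,\qquad h\,(\Xi(a,c)-[T])=(\Xi(a,c)-[T])\,h=[T].
\end{gather*}

Let $\overline{\mathcal R}$ be a finite quotient of $\mathcal R$. By Remark~\ref{rmk:ring}, the subring generated by $\Pi$ and $\mathcal A$ is a product $\prod_nM_{\#\Omega_n}(D_n)$, with diagonal idempotents $e_\omega$. Here the $D_n$ are quotients of $\F_2[\Pi]$, almost all zero. For $\omega=(n,k,y)$, the first relation gives $e_\omega a=ae_\omega=a_ke_\omega$, by induction on $k$. The second then gives $e_\omega c=ce_\omega=c_{n,k}e_\omega$, by induction on $n-k$. So $a$ and $c$ lie in this subring. So does $h$, since an inverse in a finite ring is a power. The last relations now say that $D_n$ is a quotient of $C_n$. In positive characteristic, Lemma~\ref{lem:Cn} therefore bounds $\#\overline{\mathcal R}$.

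Conversely, the action of $M$ on $\Omega_n$ and these diagonal values of $a$ and $c$ define a homomorphism $\mathcal R\to M_{\#\Omega_n}(C_n)$. Over $\C$ we have $C_n\neq0$. The image then contains a transitive group of permutation matrices, so it has at least $\#\Omega_n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $I_1$ be a finite set of generators of $\mathcal A$, and let $I_2$ be the set of generators adjoined in Lemma~\ref{lem:machine}. The ring $M_2(\mathcal R)$ is generated by the scalars $\Pi$, by $\GL_2(\F_2)$, and by the involutions $e_{12}(t)$ for $t\in I_1\cup I_2$. Let $K_1$ be the free product of $\GL_2(\F_2)$ with groups $\langle g_t\rangle$ of order $2$, for $t\in I_1$. Let $K_2$ be the free product of such groups for $t\in I_2$. By Lemma~\ref{lem:glue}, the profinite free product
\[
\Delta'=(\Pi\times\widehat K_1)*\widehat K_2
\]
is the group of a space. It has finite abelianization.

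Choose linear relations as follows. First impose $2=0$, and the relations that make the span of $\GL_2(\F_2)$ a quotient of $M_2(\F_2)$, with matrix units $E_{ij}$. Next impose $g_t-1=E_{11}(g_t-1)E_{22}$. Then $g_t=1+tE_{12}$, where $t:=(g_t-1)E_{21}+E_{21}(g_t-1)$ commutes with the matrix units. Finally, impose on these elements $t$ the defining relations of $\mathcal A$ and those of Lemma~\ref{lem:machine}.

The admissible rings are exactly the rings $M_2(\overline{\mathcal R})$, for $\overline{\mathcal R}$ a finite quotient of $\mathcal R$. By Lemma~\ref{lem:machine} and Proposition~\ref{prop:steinberg}(3), the group $(\Delta')^\sharp$ is infinite on the complex fibre and finite on every fibre of positive characteristic. This proves (1), and (2) follows from Lemma~\ref{lem:cone}.
\end{proof}

\end{document}
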